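\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\demo}[1]{\par\smallskip\noindent{\bf #1:} }
\newcommand{\fin}{\hfill$\clubsuit$\par\smallskip}
\newcommand{\cc}{\mathbb C}
\newcommand{\Bbar}{\overline{B^n}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bpa}{B^p_\alpha(\mu)}
\newcommand{\Hpb}{H^p_\beta}

\title{A characterization of boundary interpolation sets for
Hardy--Sobolev spaces on the unit ball of $\cc^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gudayol proved that a closed subset of the sphere with uniform holes is an
interpolation set for the Hardy--Sobolev spaces $\Hpb$, provided that it has a
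holomorphic distance function. We show that such a function exists if and only
if every Hausdorff limit of images of the set under automorphisms of the ball
is polynomially convex. We then show that, for the indices in Gudayol's theorem
with $\beta>(n-1)/p$, this condition is necessary and sufficient for
interpolation. The extension theorem is obtained for a larger set of indices,
and it applies to sets of dimension arbitrarily close to that of the sphere.
\end{abstract}

\section{Introduction}

A closed subset $E$ of the unit sphere $S\subset\cc^n$ is an interpolation set
for a space of holomorphic functions if every jet on $E$ with the appropriate
smoothness comes from a function in the space. Our aim is to determine these
sets for the Hardy--Sobolev spaces.

The answer in the disc is classical. By the work of Dyn'kin \cite{Dy80,Dy84}
and Bruna \cite{Br}, both for H\"older and for Hardy--Sobolev classes, the
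interpolation sets are those with uniform holes: every arc contains a subarc of
comparable length that misses $E$. See \cite{No} for a survey.

For $n>1$ holes do not suffice, because the boundary of an analytic disc has
them. Bruna and Ortega \cite{BO86,BO97} treated sets lying in curves and in
complex-tangential manifolds. The closest result to ours is that of Gudayol
\cite{Gu}, who allows general sets with uniform holes but assumes that some
holomorphic function behaves like the distance to $E$. He obtains such functions
for sets of upper dimension less than $1$ (after Chaumat and Chollet
\cite{CC}), for complex-tangential manifolds (after Nagel \cite{Na}), and for
certain unions of complex-tangential spheres. We know of no earlier description
of the sets that have such a function, nor of an earlier necessary and
sufficient condition for interpolation on general sets when $n>1$.

We give both. The relevant property is that $E$ remains polynomially convex
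when it is magnified by automorphisms of the ball, even in the limit. For $n=1$
this is the uniform hole condition. We prove that the property is equivalent to
the existence of a holomorphic distance function, and that it yields a linear
extension operator. Conversely, we prove that it follows from interpolation in
any single space $\Hpb$ covered by Gudayol's theorem with $\beta>(n-1)/p$,
whatever the order of the jets.

Several ideas are borrowed. Describing interpolation through weak limits goes
back to Beurling \cite{Be}. Bounded plurisubharmonic functions with large
Hessian come from Catlin \cite{Ca} and Sibony \cite{Si}, and the change of
weight in H\"ormander's estimate is the device of Berndtsson and Charpentier
\cite{BC}. We pass between jets and families of local approximations as in
Jonsson and Wallin \cite{JW}. That holes make the second Triebel--Lizorkin index
irrelevant is known from the real theory \cite{FJ}. The plan of correcting a
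smooth extension by a $\dbar$ equation is that of \cite{BO86,BO97,Gu}.

\section{Definitions and statement of results}

Throughout, $E\subset S=\partial B^n$ is closed and nonempty. Put
$d(z,w)=|1-\ip zw|$, so that $d^{1/2}$ satisfies the triangle inequality on
$\Bbar$, and $B(x,t)=\{y\in S:d(x,y)<t\}$. Surface measure is $\sigma$, with
$\sigma(B(x,t))\approx t^n$, and volume is $V$. For these facts and those on
automorphisms see \cite[Chapters 2 and 5]{Ru}.

\subsection*{Spaces and jets}

Let $N=\sum z_j\partial_j$, and let $R^\beta$ multiply the homogeneous part of
degree $k$ of a holomorphic function by $(k+1)^\beta$. Then
$\Hpb=\{f:R^\beta f\in H^p\}$. With $m=[\beta]+1$, the space $HF^{p,q}_\beta$
is defined by
\[
\|f\|_{p,q,\beta}^p=\int_S\Big(\int_0^1(1-t^2)^{(m-\beta)q-1}
|R^mf(t\xi)|^q\,dt\Big)^{p/q}d\sigma(\xi)<\infty .
\]
It is known that $HF^{p,2}_\beta=\Hpb$ \cite{AB}.

The upper dimension $\Upsilon(E)$ is the infimum of those $s$ for which a ball
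of radius $kt$, $k\ge1$, contains at most $Ck^s$ points of $E$ that are
$t$-separated. We consider probability measures $\mu$ with support $E$ such that
\begin{equation}\label{mu}
C^{-1}k^{s_0}\le\frac{\mu(B(x,kt))}{\mu(B(x,t))}\le Ck^{s_1},
\qquad x\in E,\quad 0<t\le kt\le1 .
\end{equation}
Thus $t^{s_1}\lesssim\mu(B(x,t))\lesssim t^{s_0}$ and $\Upsilon(E)\le s_1$. Such
measures exist with $s_0=0$ and any $s_1>\Upsilon(E)$ \cite{VK}. Set
\[
\tau=\beta-\frac np,\qquad \alpha=\tau+\frac{s_0}p,\qquad
\alpha_1=\tau+\frac{s_1}p .
\]
We call $(p,\beta,\mu)$ \emph{admissible} if $1\le p<\infty$,
$0\le s_0\le s_1<n$ and $\alpha>0$. The least element of $\frac12\mathbb Z$
that is $\ge\alpha$ is denoted by $\alpha^+$.

For $x\in S$ choose, in a Borel way, an orthonormal basis
$e_1(x),\dots,e_{n-1}(x)$ of $x^\perp$. Put $w_i(z,x)=\ip z{e_i(x)}$ for $i<n$
and $w_n(z,x)=1-\ip zx$, and let $D_x^\gamma$ denote derivatives in these
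coordinates. The weight of $\gamma$ is
$\omega(\gamma)=\gamma_n+\frac12\sum_{i<n}\gamma_i$. A polydisc \emph{of size
$t$} has radii $t^{1/2},\dots,t^{1/2},t$ in such coordinates. For a jet
$F=(F_\gamma)_{\omega(\gamma)<\alpha}$ on $E$, write $|F|=\sum|F_\gamma|$ and
\[
T_yF(z)=\sum_{\omega(\gamma)<\alpha}\frac{F_\gamma(y)}{\gamma!}\,w(z,y)^\gamma,
\qquad \Delta_\gamma(x,y)=D_x^\gamma(T_xF-T_yF)(x).
\]
The Banach space $\Bpa$ of \cite{Gu} (compare \cite{Dy84,Jo}) has the norm
\[
\|F\|^p=\int_E|F|^pd\mu+\sum_{\omega(\gamma)<\alpha}\iint_{x\ne y}
\frac{|\Delta_\gamma(x,y)|^p}{d(x,y)^{(\tau-\omega(\gamma))p}}\,
\frac{d\mu(x)\,d\mu(y)}{\mu(B(x,d(x,y)))^2}.
\]
A holomorphic $f$ has \emph{trace} $F$ if $D_x^\gamma f(tx)\to F_\gamma(x)$ as
$t\to1$, for $\mu$-almost every $x$ and all $\omega(\gamma)<\alpha$. We say that
$E$ is an \emph{interpolation set for $\Hpb$} if each $F\in\Bpa$ is the trace of
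some $f\in\Hpb$.

\subsection*{Holomorphic distance functions}

A smooth vector field has weight $\frac12$ if it is complex-tangential and $1$
otherwise. The weight $\omega(\mathbb X)$ of a product $\mathbb X$ of fields is
the sum of their weights. Following \cite{Gu}, a \emph{holomorphic distance
function} for $E$ is a function $h$, holomorphic in $B^n$ and smooth on
$\Bbar\setminus E$, with
\[
|h(z)|\approx d(z,E),\qquad
|\mathbb Xh(z)|\le C_{\mathbb X}\,d(z,E)^{1-\omega(\mathbb X)}
\quad\hbox{for all }\mathbb X.
\]
The extension theorem of \cite{Gu} reads as follows: if $(p,\beta,\mu)$ is
admissible, $[\alpha,\alpha_1]\cap\frac12\mathbb Z=\emptyset$, and $E$ has a
holomorphic distance function, then each jet in $\Bpa$ is the trace of a
function in $HF^{p,1}_\beta\subset\Hpb$.

\begin{definition}
The set $E$ is \emph{uniformly polynomially convex} (UPC) if every Hausdorff
limit of a sequence $\varphi_l(E)$, with $\varphi_l\in{\rm Aut}(B^n)$, is
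polynomially convex.
\end{definition}

\begin{theorem}\label{dist}
For a closed nonempty $E\subset S$ the following are equivalent:
\begin{itemize}
\item[\bf(a)] $E$ is UPC;
\item[\bf(b)] there is a holomorphic $h$ on $B^n$ with $|h|\approx d(\cdot,E)$;
\item[\bf(c)] $E$ has a holomorphic distance function.
\end{itemize}
In this case $\Upsilon(E)<n$, and in {\bf(c)} one can take $h=e^g$ with
${\rm Im}\,g$ bounded.
\end{theorem}

\subsection*{The interpolation theorems}

\begin{theorem}\label{ext}
Let $E$ be UPC and $(p,\beta,\mu)$ admissible. Assume that $[\alpha,\alpha_1]$
contains at most one element of $\frac12\mathbb Z$. Then there is a linear map
$F\mapsto f$, bounded from $\Bpa$ to $HF^{p,q}_\beta$ for every $0<q<\infty$,
such that $f$ has trace $F$ and continues holomorphically across $S\setminus E$.
\end{theorem}

In particular, no value of $\alpha>0$ is excluded when $s_0=s_1$. The main
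result is the following.

\begin{theorem}\label{main}
Let $(p,\beta,\mu)$ be admissible, with
$[\alpha,\alpha_1]\cap\frac12\mathbb Z=\emptyset$ and $\beta>(n-1)/p$. Then the
following are equivalent:
\begin{itemize}
\item[\bf(a)] $E$ is an interpolation set for $\Hpb$;
\item[\bf(b)] $E$ is UPC;
\item[\bf(c)] $E$ has a holomorphic distance function.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks:} Thus, in this range, being an interpolation set does not
depend on $p$, $\beta$ or $\mu$. The condition $\beta>(n-1)/p$ is automatic if
$s_0\le1$, and it is used only to prove that (a) implies (b). We do not know
whether that implication holds for smaller $\beta$.

\subsection*{A criterion and some examples}

Let $\varphi_a$ be the involutive automorphism exchanging $0$ and $a$. Put
$\kappa_a(z)=1-\ip za$ and $k_a=\kappa_a\circ\varphi_a=(1-|a|^2)/\kappa_a$.
Wherever the denominator is not zero,
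\begin{equation}\label{mob}
1-\ip{\varphi_a(z)}{\varphi_a(w)}
=\frac{(1-|a|^2)(1-\ip zw)}{\kappa_a(z)\overline{\kappa_a(w)}} .
\end{equation}
Automorphisms preserve polynomial hulls, each of them is a unitary map composed
with some $\varphi_a$, and $\widehat K\cap S=K$ for compact $K\subset S$. Hence
\begin{equation}\label{fail}
E\hbox{ is not UPC}\iff 0\in\widehat K\hbox{ for some limit }
K=\lim\varphi_{a_l}(E).
\end{equation}

\begin{lemma}\label{crit}
$E$ is UPC if and only if there are $c,M>0$ such that, for each $a\in B^n$,
some holomorphic $f$ on $B^n$ satisfies $f(a)=1$, $|f|\le M$, and
$|f(z)|\le\frac12$ whenever $d(z,E)\le c(1-|a|)$.
\end{lemma}

\demo{Proof}
Let $E$ be UPC. The closure of $\{\varphi_a(E)\}$ in the Hausdorff metric is
compact. For each $K$ in it there is a polynomial $P$ with $P(0)=1$ and
$|P|<\frac14$ on $K$, and the same $P$ serves for all sets close to $K$. So
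finitely many polynomials suffice. For each $a$, one of them has modulus at most
$\frac12$ on a Euclidean neighbourhood of $\varphi_a(E)$ of fixed width. By
(\ref{mob}), $|\varphi_a(z)-\varphi_a(\zeta)|^2\le4d(z,\zeta)/(1-|a|)$, so
$f=P\circ\varphi_a$ works.

Conversely, let $K=\lim\varphi_{a_l}(E)$ and let $f_l$ correspond to $a_l$. A
subsequence of $G_l=(f_l\circ\varphi_{a_l})^2\kappa_{a_l}$ converges locally
uniformly to some $G$ with $G(0)=1$. Fix $t<1$ with $16M^4(1-t)\le c$, and let
$\xi\in\varphi_{a_l}(E)$. If $|\kappa_{a_l}(t\xi)|\le1/(2M^2)$, then
$|G_l(t\xi)|\le\frac12$. Otherwise $|\kappa_{a_l}(\xi)|\ge1/(4M^2)$, so
(\ref{mob}) gives $d(\varphi_{a_l}(t\xi),E)\le c(1-|a_l|)$, and again
$|G_l(t\xi)|\le\frac12$. Thus $|G(t\,\cdot)|\le\frac12$ on $K$, and
$0\notin\widehat K$.\fin

The examples in \cite{Gu} have upper dimension less than $(n+1)/2$. Part (b)
below shows that the bound $\Upsilon(E)<n$ is the best possible.

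\begin{corollary}
{\bf(a)} Closed subsets and finite unions of UPC sets are UPC.

{\bf(b)} There are UPC sets carrying a measure with $\mu(B(x,t))\approx t^s$,
where $s<n$ is arbitrarily close to $n$.
\end{corollary}

\demo{Proof}
(a) For subsets use Lemma \ref{crit}. If $e^{g_1},e^{g_2}$ are given by Theorem
\ref{dist} for $E_1,E_2$ and $b>0$ is small, then
${\rm Re}\,e^{-bg_i}\approx d(\cdot,E_i)^{-b}$. So
$(e^{-bg_1}+e^{-bg_2})^{-1/b}$ satisfies condition (b) of that theorem for
$E_1\cup E_2$.

(b) Fix a small $\eta=\eta(n)$, let $\varrho$ be much smaller, and put
$t_k=\varrho^k$. Let $Z_0$ be a point of $S$. To form $Z_{k+1}$, replace each
$\zeta\in Z_k$ by $m=[c_n(\eta/\varrho)^n]$ points of $B(\zeta,\eta t_k/4)$ that
are $t_{k+1}$-separated. Then $Z_k$ is $t_k$-separated, and the limit set $E$
lies within $\eta t_k$ of $Z_k$. The natural measure on $E$ has exponent
$s=\log m/\log(1/\varrho)$, which tends to $n$ as $\varrho\to0$.

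Given $a$, take $k$ with $t_k\le1-|a|\le t_{k-1}$, and put
\[
u(z)=\sum_{\zeta\in Z_k}
\Big(\frac{\sqrt\eta\,t_k}{\sqrt\eta\,t_k+1-\ip z\zeta}\Big)^{n+1}.
\]
At most $C2^{jn}$ points of $Z_k$ lie within $2^jt_k$ of $z$. So the terms with
$d(z,\zeta)\ge t_k/4$ add up to $O(\eta^{(n+1)/2})$, and there is at most one
other term. For small $\eta$ we get $|u|\le2$ and $|u(a)|\le\frac14$, and also
$|1-u(z)|\le\frac14$ if $d(z,E)\le\eta t_k$. Lemma \ref{crit} applies with
$f=(1-u)/(1-u(a))$.\fin

\section{Technical lemmas}

We need to work slightly outside the ball. For $z,w\in\cc^n$ let
\[
\rho(z,w)=|z-w|^2+|\ip{z-w}w|,\qquad \delta(z)=\min_{\zeta\in E}\rho(z,\zeta).
\]
Direct computation gives
\[
\rho(w,z)\le2\rho(z,w),\quad \rho(x,z)\le3\rho(x,y)+3\rho(y,z),\quad
\big||z|^2-|w|^2\big|\le2\rho(z,w).
\]
Also $\rho\le5d$ on $\Bbar\times\Bbar$ and $d\le\rho\le3d$ on $\Bbar\times S$.
Hence $1-|z|\le d(z,E)\le\delta(z)\le3d(z,E)$ on $\Bbar$. For $w\notin E$ define
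the Hermitian norm
\[
\|v\|_w^2=\frac{|v|^2}{\delta(w)}+\frac{|\ip vw|^2}{\delta(w)^2}.
\]
Since $|\ip vz|\le|\ip vw|+|v||z-w|$, the norms $\|\cdot\|_z$ and $\|\cdot\|_w$
are comparable when $\rho(z,w)\lesssim\delta(w)\approx\delta(z)$.

For $0<\eps\le\frac14$ let $\Omega_\eps=\{z:|z|^2-1<\eps\delta(z)\}$. This open
set contains $\Bbar\setminus E$, misses $E$, and lies in $\{|z|<2\}$.

\begin{lemma}\label{domain}
There is a pseudoconvex domain $\Omega\subset\Omega_\eps$ containing the
component of $\Omega_{\eps/3}$ that contains $B^n$.
\end{lemma}

\demo{Proof}
Remove from $\cc^n$ the hyperplanes $\{z:\ip{z-w}w=0\}$, for all
$w\notin\Omega_\eps$. The interior of what remains lies in $\Omega_\eps$. It is
pseudoconvex, being the interior of an intersection of pseudoconvex sets. If $z$
lies on the hyperplane through $w$, then
\[
|z|^2-1=|w|^2-1+|z-w|^2\ge\eps\delta(w)+\rho(z,w)\ge\eps\delta(z)/3 .
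\]
So no point of $\Omega_{\eps/3}$ is removed. Take the component containing
$B^n$.\fin

\begin{lemma}\label{psh}
If $E$ is UPC and $\eps$ is small, there is a bounded plurisubharmonic function
$\Phi$ on $\Omega_\eps$ with
$\sum\Phi_{j\bar k}(z)v_j\bar v_k\ge\|v\|_z^2$ in the sense of distributions.
\end{lemma}

\demo{Proof}
First we find $c_1,M_1>0$ and, for each $a\in B^n$, a holomorphic $g_a$ on $B^n$
with $g_a(a)=1$, $|g_a|\le M_1$ and
\begin{equation}\label{ga}
|g_a(z)|\le\tfrac12\quad\hbox{if }\delta(z)\le c_1\delta(a)
\hbox{ or }\rho(z,a)\ge\delta(a)/c_1 .
\end{equation}
We have $|k_a|\le2$ and $|k_a(z)|\le10(1-|a|)/\rho(z,a)$. Moreover
$\delta(z)\le\delta(a)/6$ implies $\rho(z,a)\ge\delta(a)/12$. So if
$1-|a|\le\delta(a)/240$ we may take $g_a=k_a$. Otherwise take $g_a=f^2k_a$, with
$f$ from Lemma \ref{crit}.

Next we dilate. Choose $L$ large and $\eta$ small in terms of $c_1$, and then
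$\eps$ with $3\eps(L+1)\le\eta$. For $w\in\Omega_\eps$ put $t=1-\eta\delta(w)$,
$\phi_w(z)=g_{tw}(tz)$ and
\begin{align*}
U_w&=\{z\in\Omega_\eps:\rho(z,w)<L\delta(w)\},\\
K_w&=\{z\in\Omega_\eps:\rho(z,w)\le L\delta(w)/2,\ \delta(z)\ge\delta(w)/L\}.
\end{align*}
On $U_w$ we have $|z|^2<1+3\eps(L+1)\delta(w)\le1/t$, so $\phi_w$ is holomorphic
there, and $\phi_w(w)=1$. Further $\rho(tz,z)\le C\eta\delta(w)$, whence
$\frac14\le\delta(tw)/\delta(w)\le4$, and $\rho(tz,tw)=t^2\rho(z,w)$. By
(\ref{ga}), $|\phi_w|\le\frac12$ on $U_w\setminus K_w$.

Finally we glue. On $U_w$ we have $\|z-w\|_w^2\le L+L^2$. So for a large
constant $A$ the functions
\[
u_w(z)=\|z-w\|_w^2+A\log|\phi_w(z)|
\]
are uniformly bounded above on $U_w$, and satisfy $u_w(w)=0$ and $u_w\le-1$ on
$U_w\setminus K_w$. Let $\Phi_0(z)=\sup\{u_w(z):z\in K_w\}$. Then
$0\le\Phi_0\le C$.

Fix $z_0\in\Omega_\eps$ and a small neighbourhood $O$ of it. If $K_w$ meets $O$,
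then $\delta(w)\approx\delta(z_0)$ and $\|\cdot\|_w\approx\|\cdot\|_{z_0}$, with
constants depending only on $L$. By uniform continuity of $\rho$, we may take
$O$ so small that $O\subset U_w$ for all these $w$. On $O$, $\Phi_0$ is the
supremum of the corresponding $u_w$, since they are negative off $K_w$. Each
$u_w-c\|z\|_{z_0}^2$ is plurisubharmonic on $O$, with $c=c(L)>0$. The same is
then true of $\Phi_0^*-c\|z\|_{z_0}^2$, where $\Phi_0^*$ is the upper
regularization. A large multiple of $\Phi_0^*$ is the required function.\fin

From now until the end of Section \ref{sext}, $E$ is UPC and $\Omega$, $\Phi$
are given by these lemmas. We take a Whitney covering of $\Omega$ by ellipsoids
\[
Q_j=\{z:\|z-z_j\|_{z_j}<c\},\qquad z_j\in\Omega,\qquad r_j=\delta(z_j),
\]
with $c$ small. To obtain it, choose a maximal family of centres for which the
concentric ellipsoids $A^{-1}Q_j$ are disjoint, $A$ being a large constant.
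Comparability of the norms and a count of volumes give the following.
\begin{itemize}
\item[(W1)] The $Q_j$ cover $\Omega$. On $3Q_j$ we have $\delta\approx r_j$ and
$\|\cdot\|_z\approx\|\cdot\|_{z_j}$.
\item[(W2)] Given $C$, the number of $j$ with $r\le r_j\le2r$ and
$\rho(z_j,x)\le Cr$ is bounded independently of $x$ and $r$.
\item[(W3)] If $j\in J=\{j:Q_j\cap\Bbar\ne\emptyset\}$, then
$3Q_j\subset\Omega$. Indeed $|z|^2-1\le Ccr_j<\eps\delta(z)/3$ on $3Q_j$.
\end{itemize}
Write $i\sim j$ if $3Q_i$ meets $3Q_j$. This defines a connected graph of
bounded degree, whose distance we denote by $|i-j|$. Neighbours have comparable
$r_j$ and comparable volumes. Let $\{\chi_j\}$ be the usual partition of unity
on $\Omega$, with $\chi_j$ supported in $2Q_j$ and with first and second
derivatives bounded with respect to $\|\cdot\|_{z_j}$.

\section{The $\dbar$ correction}

We use H\"ormander's theorem in the following form (\cite[Section 4.4]{Ho}; for
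non-smooth weights see \cite{De} or \cite[Appendix]{Bl}). Let $\phi$ be locally
bounded and plurisubharmonic on the pseudoconvex domain $\Omega$, with complex
Hessian at least $t\|\cdot\|_z^2$. Let $\eta$ be a $\dbar$-closed $(0,1)$-form,
and $|\eta|$ its pointwise norm dual to $\|\cdot\|_z$. If the right side below
is finite, then $\dbar u=\eta$ has a solution with
\begin{equation}\label{hor}
\int_\Omega|u|^2e^{-\phi}dV\le\frac2t\int_\Omega|\eta|^2e^{-\phi}dV .
\end{equation}

For a family $(P_j)$ of holomorphic polynomials, put
$\eps_j=\max_{i\sim j}\sup_{3Q_j}|P_i-P_j|$.

\begin{proposition}\label{cousin}
Let $\tau\in\mathbb R$. To each family with $(r_j^{-\tau}\eps_j)$ bounded one
can assign, linearly, a holomorphic function $f$ on $\Omega$ so that the numbers
$e_j=\sup_{2Q_j}|f-P_j|$, $j\in J$, satisfy
\[
\|(r_j^{-\tau}e_j)\|_{\ell^p(J)}\le C\|(r_j^{-\tau}\eps_j)\|_{\ell^p},
\qquad1\le p\le\infty .
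\]
\end{proposition}

\demo{Proof}
Let $g=\sum\chi_jP_j$ and $\eta=\dbar g$. On $3Q_j\cap\Omega$ we have
$g-P_j=\sum_{i\sim j}\chi_i(P_i-P_j)$, so $|g-P_j|+|\eta|\lesssim\eps_j$ there.
Fix $\lambda>1$ so large that
\begin{equation}\label{schur}
\sup_i\sum_j\lambda^{-|i-j|}\big((r_j/r_i)^\tau+(r_i/r_j)^\tau\big)<\infty .
\end{equation}
This is possible because the graph has bounded degree and neighbours have
comparable $r_j$. For each index $i$ put
\[
\psi_i=\sum_j\big(2|i-j|\log\lambda+\log V(Q_j)\big)\chi_j .
\]
The coefficients of neighbouring indices differ by a bounded amount. Hence
$e^{-\psi_i}\approx\lambda^{-2|i-j|}/V(Q_j)$ on $3Q_j\cap\Omega$, and the
gradient and Hessian of $\psi_i$ are bounded with respect to $\|\cdot\|_z$,
uniformly in $i$. In particular
\begin{equation}\label{eta}
\int_\Omega|\eta|^2e^{-\psi_i}dV\lesssim\sum_j\lambda^{-2|i-j|}\eps_j^2<\infty .
\end{equation}

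Fix an index $0$ and a large $t$. By (\ref{hor}), $\dbar u=\eta$ has a solution
in $L^2(e^{-\phi})$, where $\phi=t\Phi+\psi_0$. Let $u$ be the one of least
norm. It depends linearly on $(P_j)$.

Given $i$, the function $b=\psi_0-\psi_i$ is bounded. So $ue^b$ belongs to
$L^2(e^{-\phi-b})$ and is orthogonal to the holomorphic functions in that space.
It is therefore the least solution there of $\dbar v=e^b(\eta+u\dbar b)$. If $t$
is large, the Hessian of $\phi+b$ is at least $\frac t2\|\cdot\|_z^2$, and
(\ref{hor}) gives
\[
\int_\Omega|u|^2e^{-t\Phi-\psi_i}dV
\le\frac8t\int_\Omega\big(|\eta|^2+C|u|^2\big)e^{-t\Phi-\psi_i}dV,
\]
with $C$ independent of $i$ and $t$. The left side is finite, so for $t\ge16C$
the last term can be absorbed. As $\Phi$ is bounded, (\ref{eta}) yields
\[
\frac1{V(Q_i)}\int_{3Q_i}|u|^2dV\lesssim\sum_j\lambda^{-2|i-j|}\eps_j^2,
\qquad i\in J .
\]
The function $f=g-u$ is holomorphic. The mean value inequality for $f-P_i$ on
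$3Q_i$ gives $e_i\lesssim\sum_j\lambda^{-|i-j|}\eps_j$. Now apply (\ref{schur})
and Schur's test.\fin

\subsection{Proof of Theorem \ref{dist}}

\demo{Proof of (a)$\Rightarrow$(c)}
Apply Proposition \ref{cousin} to the constants $P_j=\log r_j$, with $\tau=0$
and $p=\infty$. We get a holomorphic $g$ on $\Omega$ with $|g-\log r_j|\le C$ on
$2Q_j$, $j\in J$. So ${\rm Im}\,g$ is bounded on these sets, and $h=e^g$ has
$|h|\approx r_j$ on $2Q_j$.

Take affine coordinates that map $Q_j$ onto the unit ball. By Cauchy's
estimates, all derivatives of $h/r_j$ are bounded there. For a vector field $X$,
the coefficients of $r_j^{\omega(X)}X$ in these coordinates are bounded, with
all their derivatives. Indeed, if $X$ is complex-tangential with coefficient
vector $a(z)$, then $\ip{a(z)}{z_j}=O(r_j^{1/2})$ on $Q_j\cap\Bbar$, and each
differentiation gains a factor $r_j^{1/2}$. This proves the bounds for
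$\mathbb Xh$.

\demo{Proof of (b)$\Rightarrow$(a)}
Put $f=hk_a/h(a)$. From $d(z,E)\le2d(z,a)+2d(a,E)$ and $1-|a|\le d(a,E)$ we get
$|f|\le C$. Also $|f(z)|\le Cd(z,E)/(1-|a|)$. So Lemma \ref{crit} applies.

\smallskip
The implication (c)$\Rightarrow$(b) is trivial, and it remains to bound the
dimension. For small $b>0$ the pluriharmonic function $v={\rm Re}\,e^{-bg}$ is
comparable to $d(\cdot,E)^{-b}$. By Fatou's lemma, $v((1-t)x)$ dominates the
invariant Poisson integral of the boundary values of $v$. The kernel is
$\gtrsim t^{-n}$ on $B(x,t)$, so
\begin{equation}\label{aik}
\int_{B(x,t)}d(\xi,E)^{-b}d\sigma(\xi)\lesssim t^{n-b},\qquad x\in E .
\end{equation}
A ball of radius $\eps$ centred on $E$ contributes $\gtrsim\eps^{n-b}$ to such
an integral. Hence $\Upsilon(E)\le n-b$.\fin

\section{The interpolating function}\label{sext}

Here we prove Theorem \ref{ext}, whose hypothesis means that
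$\alpha_1<\alpha^++\frac12$. Choose $y_j\in E$ with $\rho(z_j,y_j)=r_j$. Let
$B_j=E\cap B(y_j,C_1r_j)$, with $C_1$ so large that $x\in B_j$ whenever $x\in E$
and $tx\in Q_j$ for some $0\le t<1$. Let $B_j^*=E\cap B(y_j,C_2r_j)$, with $C_2$
so large that $B_i\subset B_j^*$ if $i\sim j$. Given $F\in\Bpa$, put
\begin{gather*}
P_j=\frac1{\mu(B_j)}\int_{B_j}T_yF\,d\mu(y),\\
\vartheta_j^p=\frac1{\mu(B_j^*)^2}\iint_{B_j^*\times B_j^*}
\sup_{3Q_j}|T_xF-T_yF|^p\,d\mu(x)\,d\mu(y).
\end{gather*}
Since $\mu$ is doubling, $\eps_j\lesssim\vartheta_j$.

\begin{lemma}\label{theta}
We have $\sum_jr_j^{-\tau p}\vartheta_j^p\lesssim\|F\|^p$.
\end{lemma}

\demo{Proof}
Let $x,y\in B_j^*$ and $r=r_j$. We claim that
\begin{equation}\label{diff}
\sup_{3Q_j}|T_xF-T_yF|\lesssim\sum_{\omega(\gamma)<\alpha}
r^{\omega(\gamma)}|\Delta_\gamma(x,y)|+r^{\alpha^++1/2}|F(y)| .
\end{equation}
Expand in the coordinates $w=w(z,x)$, noting that
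$|w^\gamma|\lesssim r^{\omega(\gamma)}$ on $3Q_j$. The terms of weight less than
$\alpha$ give the sum. The others come from $T_yF$. Now
\begin{align*}
w_n(z,y)&=O(r)+\textstyle\sum_{i<n}O(r^{1/2})w_i+O(1)w_n,\\
w_k(z,y)&=O(r^{1/2})+\textstyle\sum_{i<n}O(1)w_i+O(r^{1/2})w_n,\qquad k<n .
\end{align*}
Only the last term of the second line raises the weight, by $\frac12$, and it
has size $r^{3/2}$. A term of $w(z,y)^\gamma$ that uses it $l$ times has weight
at most $\omega(\gamma)+l/2$ and size $O(r^{\omega(\gamma)+l})$. If this weight
reaches $\alpha$, then $l\ge1$ and $\omega(\gamma)+l\ge\alpha^++\frac12$. This
proves (\ref{diff}).

Fix $x\ne y$. If $x,y\in B_j^*$, then $r_j\gtrsim d(x,y)$ and
$\mu(B_j^*)\gtrsim(r_j/d(x,y))^{s_0}\mu(B(x,d(x,y)))$. By (W2) there are
boundedly many such $j$ at each dyadic scale. Since
$(\omega(\gamma)-\tau)p-2s_0=(\omega(\gamma)-\alpha)p-s_0<0$,
\[
\sum_{j:\,x,y\in B_j^*}\frac{r_j^{(\omega(\gamma)-\tau)p}}{\mu(B_j^*)^2}
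\lesssim\frac{d(x,y)^{(\omega(\gamma)-\tau)p}}{\mu(B(x,d(x,y)))^2}.
\]
This takes care of the sum in (\ref{diff}). As $\mu(B_j^*)\gtrsim r_j^{s_1}$,
the last term contributes at most a constant times
\[
\sum_jr_j^{(\alpha^++1/2-\alpha_1)p}\int_{B_j^*}|F|^pd\mu\lesssim\int_E|F|^pd\mu .
\]
\fin

Let $f$ be given by Proposition \ref{cousin}. It is linear in $F$, holomorphic
near $\Bbar\setminus E$, and $\sum_Jr_j^{-\tau p}e_j^p\lesssim\|F\|^p$.

\paragraph*{The trace of $f$:}
Put $E_j(x)=e_j+\sup_{3Q_j}|P_j-T_xF|$. Since $\mu(B_j)\lesssim r_j^{s_0}$,
\[
\sum_{j\in J}r_j^{-\alpha p}\int_{B_j}E_j^p\,d\mu
\lesssim\sum_{j\in J}r_j^{-\tau p}(e_j^p+\vartheta_j^p)<\infty .
\]
So for almost every $x$ we have $E_j(x)\le C_xr_j^\alpha$ whenever $x\in B_j$.
If $tx\in Q_j$, then $r_j\approx1-t$, and Cauchy's estimates on $2Q_j$ give
\[
|D_x^\gamma(f-T_xF)(tx)|\lesssim C_x(1-t)^{\alpha-\omega(\gamma)} .
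\]
Thus $f$ has trace $F$.

\paragraph*{The norm of $f$:}
Let $A_j$ be the $\mu$-average of $|F|$ on $B_j$, let $m=[\beta]+1$, and put
$c_j=r_j^{-\beta}e_j+r_j^{m-\beta}A_j$. Writing $f=(f-P_j)+P_j$, we get
$|R^mf|\lesssim r_j^{\beta-m}c_j$ on $Q_j\cap B^n$. Also
\[
\sum_{j\in J}r_j^nc_j^p\lesssim\sum_{j\in J}r_j^{-\tau p}e_j^p
+\sum_{j\in J}r_j^{n-s_1}\int_{B_j}|F|^pd\mu\lesssim\|F\|^p .
\]
If $\xi\in S$ and $t\xi\in Q_j$, then $1-t\lesssim r_j$ and
$\xi\in I_j=B(y_j,Cr_j)$. So the inner integral in $\|f\|_{p,q,\beta}$ is
$\lesssim\sum_{j:\,\xi\in I_j}c_j^q$. For $\xi\notin E$, these $j$ have
$r_j\gtrsim d(\xi,E)$, and there are boundedly many at each dyadic scale. With
$b$ as in (\ref{aik}), summation of a geometric series gives
\[
\Big(\sum_{j:\,\xi\in I_j}c_j^q\Big)^{p/q}
\lesssim\sup_{j:\,\xi\in I_j}c_j^p\Big(\frac{r_j}{d(\xi,E)}\Big)^b
\le\sum_{j:\,\xi\in I_j}c_j^p\Big(\frac{r_j}{d(\xi,E)}\Big)^b .
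\]
Integrate and use (\ref{aik}), which also shows that $\sigma(E)=0$. We obtain
$\|f\|_{p,q,\beta}^p\lesssim\sum r_j^nc_j^p\lesssim\|F\|^p$.\fin

\section{Proof of Theorem \ref{main}}

Only (a)$\Rightarrow$(b) remains. We no longer assume that $E$ is UPC. The
hypothesis on the indices says that
$\alpha^+-\frac12<\alpha\le\alpha_1<\alpha^+$.

The set $E$ has uniform holes: each $B(x,t)$, $t\le1$, contains a point at
distance $\gtrsim t$ from $E$. Indeed, a ball lying within $\eta t$ of $E$
produces $\gtrsim\eta^{-n}$ points of $E$ that are $\eta t$-separated and within
$Ct$ of $x$, while (\ref{mu}) allows only $\lesssim\eta^{-s_1}$.

The plan is to study holomorphic functions that are small near $E$. If a limit
of $E$ has the origin in its hull, all limits of such functions must vanish
there. Interpolation will let us lower the order of vanishing one step at a time.

\subsection{Chains}

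For $0<\theta\le\frac12$, $\zeta\in S$, $0<t\le1$ and $K\subset S$, put
\begin{align*}
W^\theta(\zeta,t)&=\{z\in B^n:d(z,\zeta)\le t/\theta,\ 1-|z|\ge\theta t\},\\
\Gamma^\theta(K)&=\{z\in B^n:1-|z|\ge\theta\,d(z,K)\}.
\end{align*}
The first set is convex. Below, $\theta'$ is a small positive number depending
on $\theta$, which may change from line to line. Constants may depend on
$\theta$.

For each $k\ge0$ take a maximal $2^{-k}$-separated subset of $E$. A \emph{node}
of level $k$ is a pair $\nu=(\zeta_\nu,t_\nu)$, with $\zeta_\nu$ in this subset
and $t_\nu=2^{-k}$. Two nodes are \emph{adjacent} if their levels differ by at
most $1$ and $d(\zeta_\nu,\zeta_{\nu'})\le20\max(t_\nu,t_{\nu'})$. For a
sequence $b$ indexed by the nodes, put
$[b]=\|(t_\nu^{-\tau}b_\nu)\|_{\ell^p}$. With $A=A(n)$ large, let
\[
W_\nu^\theta=W^\theta(\zeta_\nu,t_\nu),\qquad
U_\nu^i=\{z\in\cc^n:\rho(z,\zeta_\nu)<A^it_\nu\},\quad i=1,2,3.
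\]
A \emph{chain} $H$ is a family of bounded holomorphic functions $H_\nu$ on
$U_\nu^3$. Let $\eps_\nu$ be the maximum of $\sup_{U^2_\nu}|H_\nu-H_{\nu'}|$
over the nodes $\nu'$ adjacent to $\nu$, with $\sup_{U_\nu^2}|H_\nu|$ added at
level $0$. Put $\|H\|=[\eps]$. For $x\in E$ choose measurably a node $\nu_k(x)$
of level $k$ with $d(x,\zeta_{\nu_k(x)})<2^{-k}$.

\begin{lemma}\label{chain}
If $\|H\|<\infty$, the limits
$F_\gamma(x)=\lim_kD_x^\gamma H_{\nu_k(x)}(x)$, $\omega(\gamma)<\alpha$, exist
$\mu$-almost everywhere and define a jet with $\|F\|\lesssim\|H\|$. If $F=0$,
then $[\sup_{U_\nu^1}|H_\nu|]\lesssim\|H\|$.
\end{lemma}

\demo{Proof}
Put $\lambda_k(x)=2^{k\tau}\mu(B(x,2^{-k}))^{-1/p}$. By doubling, every $b$
satisfies
\begin{equation}\label{lam}
\int_E\sum_k\big(\lambda_k(x)\,b_{\nu_k(x)}\big)^pd\mu(x)\lesssim[b]^p .
\end{equation}
By (\ref{mu}), for $j\le k$,
\[
2^{(k-j)\alpha}\lesssim\lambda_k/\lambda_j\lesssim2^{(k-j)\alpha_1}.
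\]
In particular, $[b]<\infty$ implies $b_{\nu_k(x)}=O(2^{-k\alpha})$ for almost
every $x$.

Let $\Pi_k(x)$ be the polydisc of size $A^{3/2}2^{-k}$ centred at $x$. If $\nu$
has level $k$ and $d(x,\zeta_\nu)\le20t_\nu$, then $U_\nu^1\subset\Pi_k(x)$, and
the double of $\Pi_k(x)$ lies in $U_\nu^2$. Put $g_0=H_{\nu_0(x)}$ and
$g_j=H_{\nu_j(x)}-H_{\nu_{j-1}(x)}$, so that $|g_j|\le\eps_{\nu_j(x)}$ on the
double of $\Pi_j(x)$. Let $Tg_j$ be the part of weight less than $\alpha$ of the
Taylor series of $g_j$ at $x$. Cauchy's estimates show that $\sum_jTg_j$
converges for almost every $x$. Its sum is $T_xF$, and
\[
H_{\nu_k(x)}-T_xF=\sum_{j\le k}(g_j-Tg_j)-\sum_{j>k}Tg_j .
\]
By the same estimates, $R_k(x)=\sup_{\Pi_k(x)}|H_{\nu_k(x)}-T_xF|$ satisfies
\[
R_k(x)\lesssim\sum_{j\le k}2^{-(k-j)\alpha^+}\eps_{\nu_j(x)}
+\sum_{j>k}2^{(j-k)(\alpha^+-1/2)}\eps_{\nu_j(x)} .
\]
Since $\alpha^+-\frac12<\alpha\le\alpha_1<\alpha^+$, Young's inequality and
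(\ref{lam}) give
\begin{equation}\label{rk}
\int_E\sum_k(\lambda_kR_k)^pd\mu\lesssim\|H\|^p .
\end{equation}

Now $|F(x)|\lesssim R_0(x)+\eps_{\nu_0(x)}$. If $2^{-k}<d(x,y)\le2^{1-k}$, the
nodes $\nu_k(x)$ and $\nu_k(y)$ are adjacent, and Cauchy's estimates on
$U^1_{\nu_k(x)}$ give
\[
|\Delta_\gamma(x,y)|\lesssim
2^{k\omega(\gamma)}\big(R_k(x)+R_k(y)+\eps_{\nu_k(x)}\big).
\]
Integrating over these pairs and summing in $k$, we get $\|F\|\lesssim\|H\|$
from (\ref{lam}) and (\ref{rk}).

If $F=0$ and $\nu$ has level $k$, then
$\sup_{U_\nu^1}|H_\nu|\le R_k(x)+\eps_\nu$ for almost every
$x\in B(\zeta_\nu,t_\nu)$. Average in $x$ and use (\ref{rk}).\fin

\begin{lemma}\label{taylor}
Let $f\in\Hpb$, and let $H_\nu$ be its Taylor polynomial of degree $[2\beta]$ at
$(1-t_\nu)\zeta_\nu$. Then
$\|H\|+[\sup_{W_\nu^\theta}|f-H_\nu|]\lesssim\|f\|_{\Hpb}$, and the jet of $H$
is the trace of $f$.
\end{lemma}

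\demo{Proof}
Let $g=R^\beta f$, so that
$f(z)=\Gamma(\beta)^{-1}\int_0^1(\log\frac1u)^{\beta-1}g(uz)\,du$. Let $g^*$ be
the admissible maximal function of $g$, with an aperture that is large in terms
of $\theta$. Then $\|g^*\|_p\lesssim\|f\|_{\Hpb}$ \cite[Section 5.6]{Ru}. Let
$m_\nu$ be the infimum of $g^*$ on $B(\zeta_\nu,4t_\nu)$.

For $z\in W_\nu^\theta$, a polydisc of size $c(t_\nu+1-u)$ about $uz$ lies in
the admissible region of every point of that ball. Hence
$|(D_{\zeta_\nu}^\gamma g)(uz)|\lesssim(t_\nu+1-u)^{-\omega(\gamma)}m_\nu$. If
$|\gamma|=[2\beta]+1$, then $\omega(\gamma)>\beta$, and integration in $u$ gives
$|D^\gamma_{\zeta_\nu}f(z)|\lesssim t_\nu^{\beta-\omega(\gamma)}m_\nu$. By
Taylor's formula,
\[
|f-H_\nu|\lesssim t_\nu^\beta m_\nu\quad\hbox{on }W_\nu^\theta .
\]
By the hole condition, $B(\zeta_\nu,4t_\nu)$ contains a ball of radius $ct_\nu$
on which $d(\cdot,E)\approx t_\nu$. These balls have bounded overlap, so
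$[t_\nu^\beta m_\nu]^p=\sum t_\nu^nm_\nu^p\lesssim\|g^*\|_p^p$.

For polynomials of bounded degree, the suprema on $U_\nu^2$ and on $W_\nu^{1/2}$
are comparable. Also $W_\nu^{1/2}\subset W_{\nu'}^\theta$ for adjacent nodes and
small $\theta$. This gives the bound for $\|H\|$.

Let $F$ be the jet of $H$. By (\ref{lam}) and (\ref{rk}), for almost every $x$
we have $|f-T_xF|=O((1-u)^\alpha)$ on a polydisc of size $c(1-u)$ about $ux$.
By Cauchy's estimates, $f$ has trace $F$.\fin

From now on $E$ is an interpolation set for $\Hpb$.

\begin{proposition}\label{solve}
For each chain with $\|H\|<\infty$ there is a holomorphic $f$ on $B^n$ such that
$[\sup_{W_\nu^\theta\cap U_\nu^1}|f-H_\nu|]\le C_\theta\|H\|$ for all $\theta$.
\end{proposition}

\demo{Proof}
By the two lemmas, the trace is a bounded operator from $\Hpb$ to $\Bpa$. It is
onto, hence open. So the jet of $H$ is the trace of some $f$ with
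$\|f\|_{\Hpb}\lesssim\|H\|$. If $H'$ is the chain of $f$ from Lemma
\ref{taylor}, then $H-H'$ has jet zero. Apply the last assertion of Lemma
\ref{chain}.\fin

For holomorphic $G$ put
\[
\|G\|_\theta^p=\int_{\Gamma^\theta(E)}|G|^p(1-|z|^2)^{-\beta p-1}dV .
\]
The sets $W_\nu^\theta$ have bounded overlap and volume $\approx t_\nu^{n+1}$,
and the sets $W_\nu^{\theta'}\cap U_\nu^1$ cover $\Gamma^\theta(E)$. With the
mean value inequality, this gives
\begin{equation}\label{norms}
[\sup\nolimits_{W_\nu^\theta}|G|]\lesssim\|G\|_{\theta'},\qquad
\|G\|_\theta\lesssim[\sup\nolimits_{W_\nu^{\theta'}\cap U_\nu^1}|G|].
\end{equation}

\subsection{A radial differential equation}

The next lemma is the source of the jets that we shall interpolate. For $L\ge1$
let $Z(x)=(x-1)(x-2)\cdots(x-L)+i$. Since $|Z(k)|\ge1$ for all integers $k$, the
operator $Z(N)$ is invertible on the holomorphic functions in $B^n$. We have
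$\partial_jN=(N+1)\partial_j$ and
$N(N-1)\cdots(N-L+1)=\sum_{|\gamma|=L}\frac{L!}{\gamma!}z^\gamma\partial^\gamma$.
Hence
\begin{equation}\label{euler}
Z(N)Y=0\quad\Longrightarrow\quad
i\,\partial_jY+\sum_{|\gamma|=L}\frac{L!}{\gamma!}\,
z^\gamma\partial^\gamma\partial_jY=0 .
\end{equation}

Let $\Psi$ be holomorphic in $B^n$, $\xi\in S$ and $0<u\le\frac1{16}$. On the
set
\[
\Sigma(\xi,u)=\{z:\ip z\xi=1-u,\ |z-(1-u)\xi|^2<u\}
\]
we have $1-|z|\ge u/4$. The points $e^sz_0$, with $z_0\in\Sigma(\xi,u)$ and
$s\in\cc$, $|s|<1$, form an open set containing $\{|z-\xi|<\sqrt u/2\}$. On it
$(s,z_0)$ are holomorphic coordinates, and $N=\partial/\partial s$. Let
$Y_{\xi,u}$ be the solution of $Z(N)Y=0$ on this set such that $N^jY=N^j\Psi$ on
$\Sigma(\xi,u)$ for $0\le j<L$. Put
$m^\theta=\sup_{W^\theta(\xi,u)}|Z(N)\Psi|$.

\begin{lemma}\label{ode}
{\bf(a)} For $0\le j<L$ we have
$|N^j(\Psi-Y_{\xi,u})|\lesssim u^{L-j}m^{\theta'}$ on
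$W^\theta(\xi,u)\cap\{|z-\xi|<\sqrt u/2\}$.

{\bf(b)} Given $C_0$ there are $c,\theta>0$ with the following property. If
$u,u'\le c^2$, $C_0^{-1}\le u'/u\le C_0$ and $d(\xi,\xi')\le c^2u$, then for
$|\gamma|=L+1$
\[
|\partial^\gamma(Y_{\xi,u}-Y_{\xi',u'})|\lesssim m^\theta
\quad\hbox{on }\{|z-\xi|<c\sqrt u\}.
\]
\end{lemma}

\demo{Proof}
(a) Write $z=e^sz_0$; then $|s|\lesssim u$. The path $e^{xs}z_0$, $0\le x\le1$,
stays in $W^{\theta'}(\xi,u)$, since the modulus is monotone along it. On this
path $\Psi-Y_{\xi,u}$ solves an equation of order $L$ with constant
coefficients, zero initial data and right side $Z(N)\Psi$. Variation of
constants gives the bound.

(b) Let $y=Y_{\xi,u}-Y_{\xi',u'}$ and $|z-\xi|<2c\sqrt u$. Then $z=e^sz_0$ with
$z_0\in\Sigma(\xi,u)$ and $|s|\lesssim c\sqrt u$. For small $c$, the path from
$z_0$ to $z$ stays within $\sqrt{u'}/2$ of $\xi'$. Part (a) for $(\xi',u')$
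gives $|N^jy(z_0)|\lesssim u^{L-j}m^\theta$ for $j<L$. As $Z(N)y=0$,
\[
|y(z)|\lesssim\sum_{j<L}|s|^j|N^jy(z_0)|\lesssim u^{(L+1)/2}m^\theta .
\]
Apply Cauchy's estimates on Euclidean balls of radius $c\sqrt u$.\fin

\subsection{Passing to a limit of $E$}

Suppose that $E$ is not UPC. By (\ref{fail}) there are $a_l\to e\in\Bbar$ with
$E_l=\varphi_{a_l}(E)\to K$ and $0\in\widehat K$. We write $a,\varphi,\kappa,k$
for $a_l,\varphi_{a_l},\kappa_{a_l},k_{a_l}$, and put $r=1-|a|^2$. Constants do
not depend on $l$, and we pass to subsequences freely.

Neither $K$ nor $E$ is a single point. Therefore $\max_{E_l}|\kappa|\gtrsim1$
and $\max_E|\kappa|\gtrsim1$. Since $|\kappa(\zeta)\kappa(\varphi(\zeta))|=r$,
we get $d(a,E)\lesssim r$ and $d(a,E_l)\lesssim r$. It follows that
\begin{equation}\label{cones}
\varphi(\Gamma^\theta(E_l))\subset\Gamma^{\theta'}(E),\qquad
\varphi(\Gamma^\theta(E))\subset\Gamma^{\theta'}(E_l).
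\end{equation}
To see the first inclusion, let $\xi\in E_l$, $d(w,\xi)\le(1-|w|)/\theta$ and
$z=\varphi(w)$. If $|\kappa(\xi)|\ge|\kappa(w)|/4$, then (\ref{mob}) gives
$d(z,\varphi(\xi))\lesssim1-|z|$. Otherwise
$|\kappa(w)|\le4d(w,\xi)\lesssim1-|w|$, and so
$1-|z|\gtrsim r/|\kappa(w)|=d(z,a)\gtrsim d(z,E)$. The second inclusion is
symmetric.

We also have $K\ne S$. Indeed, by the hole condition there is $\eta_l\in S$ with
$d(\eta_l,a)\lesssim r\lesssim d(\eta_l,E)$. Then (\ref{mob}) gives
$d(\varphi(\eta_l),E_l)\gtrsim1$. So we can fix $\eta\in S$ and $0<c_*<1$ with
$d(\eta,E_l)\ge3c_*$ for all $l$.

Call a sequence $G=G_l$ of holomorphic functions on $B^n$ \emph{small} if
$\|G\|_\theta\le C_\theta r^{-\tau}$ for every $\theta$. Put
$\widetilde G=G\circ\varphi$. By (\ref{cones}), (\ref{mob}) and the invariance
of $(1-|z|^2)^{-n-1}dV$,
\begin{equation}\label{int}
\int_{\Gamma^\theta(E_l)}|\widetilde G|^p|\kappa|^{2\tau p}
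(1-|w|^2)^{-\beta p-1}dV\le C_\theta .
\end{equation}
Since $1-|w|\le|\kappa(w)|\le2$, the mean value inequality gives
\begin{equation}\label{growth}
|\widetilde G(w)|\le C_\theta(1-|w|)^{-|\tau|},\qquad w\in\Gamma^\theta(E_l).
\end{equation}
Thus $\widetilde G_l$ is a normal family on $B^n$. Let $\mathcal V$ be the set
of all locally uniform limits of subsequences of $\widetilde G_l$, for all small
sequences (defined possibly along a subsequence). We shall prove three
statements, which together are contradictory:
\begin{itemize}
\item[(I)] every element of $\mathcal V$ vanishes at $0$;
\item[(II)] $\mathcal V$ contains a function that is not identically zero;
\item[(III)] if some element of $\mathcal V$ vanishes at $0$ to order exactly
$L\ge1$, then another one vanishes to order exactly $L-1$.
\end{itemize}

\demo{Proof of (I)}
Let $g\in\mathcal V$ and $g_1(w)=g(w)(1-\ip we)^m$, with $m\ge2|\tau|$ an
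integer. By (\ref{int}) and Fatou's lemma, $|g_1|^p(1-|w|)^{-\beta p-1}$ is
integrable on $\Gamma^{1/4}(K)$.

Since $0\in\widehat K$, some probability measure $\mathfrak m$ on $K$ represents
evaluation at $0$ for the functions holomorphic near $\Bbar$. Testing it on
${\rm Re}\,\big(u/(1+u-\ip w\xi)\big)$ gives $\mathfrak m(B(\xi,u))\lesssim u$.
The mean value inequality on the sets $W^{1/2}(\xi,u)\subset\Gamma^{1/4}(K)$ and
Fubini's theorem now give
\[
|g(0)|^p\le\int_K|g_1((1-u)\xi)|^pd\mathfrak m(\xi)
\lesssim u^{-n}\int_{\Gamma^{1/4}(K)\cap\{1-|w|\le2u\}}|g_1|^pdV
\lesssim u^{\beta p+1-n}.
\]
As $\beta>(n-1)/p$, letting $u\to0$ shows that $g(0)=0$.\fin

For (II) and (III) we carry chains from $E_l$ back to $E$. Let $\zeta\in S$ and
$z\in\cc^n$. We have
\[
\rho(z,\zeta)\approx|1-\ip z\zeta|+\big|1-|z|^2\big|,\qquad
|\kappa(z)-\kappa(\zeta)|\le\rho(z,\zeta)+(2\rho(z,\zeta)|\kappa(\zeta)|)^{1/2}.
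\]
So if $\rho(z,\zeta)\le|\kappa(\zeta)|/20$, then
$|\kappa(z)|\approx|\kappa(\zeta)|$, and by (\ref{mob})
\begin{equation}\label{scale}
\rho(\varphi(z),\varphi(\zeta))\approx r|\kappa(\zeta)|^{-2}\rho(z,\zeta),
\end{equation}
with absolute constants.

Call a node \emph{fine} if $t_\nu\le c_0|\kappa(\zeta_\nu)|$, and \emph{coarse}
otherwise. For a fine node put
\[
\xi_\nu=\varphi(\zeta_\nu),\qquad
u_\nu=A_1rt_\nu|\kappa(\zeta_\nu)|^{-2}\le A_1c_0|\kappa(\xi_\nu)| .
\]
For small $c_0$, the ratio $u_{\nu'}/u_\nu$ of adjacent fine nodes is bounded by
an absolute constant $C_0$. Take the corresponding $c<\frac14$ in Lemma
\ref{ode}. By (\ref{scale}) we can fix $A_1$ large, and then $c_0$ small, so
that:
\begin{itemize}
\item all nodes of level $0$ are coarse;
\item adjacent fine nodes satisfy the hypotheses of Lemma \ref{ode}(b);
\item for fine $\nu$, the map $\varphi$ is holomorphic on $U_\nu^3$, where
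$|k|\approx r/|\kappa(\zeta_\nu)|$, and
\[
\varphi(U_\nu^3)\subset\{w:|w-\xi_\nu|<\min(c\sqrt{u_\nu},c_*)\}.
\]
\end{itemize}
For fine $\nu$, the triangle inequality and $|\kappa(z)|\ge1-|z|$ show that
$|\kappa|\approx|\kappa(\zeta_\nu)|$ on $W_\nu^\theta$ and
$|\kappa|\approx|\kappa(\xi_\nu)|$ on $W^\theta(\xi_\nu,u_\nu)$. By (\ref{mob}),
\begin{equation}\label{boxes}
\varphi(W_\nu^\theta)\subset W^{\theta'}(\xi_\nu,u_\nu),\qquad
\varphi(W^\theta(\xi_\nu,u_\nu))\subset W_\nu^{\theta'} .
\end{equation}
For coarse $\nu$ and $z\in W_\nu^\theta$ we have $|\kappa(z)|\approx t_\nu$, so
\begin{equation}\label{coarse}
|k(z)|\approx1-|\varphi(z)|\approx r/t_\nu .
\end{equation}
The nodes that are coarse, or adjacent to a coarse node, satisfy
$r\lesssim|\kappa(\zeta_\nu)|\lesssim t_\nu$. There are boundedly many of them
at each level. Hence, summing over these nodes,
\begin{equation}\label{sum}
\sum t_\nu^{-\tau p}(r/t_\nu)^{bp}\lesssim r^{-\tau p}\qquad\hbox{if }b>|\tau| .
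\end{equation}

\begin{lemma}\label{back}
For each fine node let $y_\nu$ be holomorphic on $\varphi(U_\nu^3)$, with
$|y_\nu|\lesssim u_\nu^{-M}$, where $M\ge0$. Suppose that
$|y_\nu-y_{\nu'}|\le b_\nu$ on $\varphi(U_\nu^2)$ for adjacent fine nodes, where
$[b]\lesssim r^{-\tau}$. Let $m>M+|\tau|$ be an integer. Put
$H_\nu=k^m\,y_\nu\circ\varphi$ for fine nodes, and $H_\nu=0$ for coarse ones.
Then $\|H\|\lesssim r^{-\tau}$.
\end{lemma}

\demo{Proof}
Pairs of fine nodes contribute $O(b_\nu)$, since $k$ is bounded on $U^3_\nu$. If
a fine node $\nu$ is adjacent to a coarse one, then
$t_\nu\approx|\kappa(\zeta_\nu)|$. Thus $u_\nu\approx r/t_\nu$ and
$|H_\nu|\lesssim(r/t_\nu)^{m-M}$. Apply (\ref{sum}).\fin

\demo{Proof of (II)}
The function $\ell(w)=\ip w\eta-1+c_*$ vanishes at $w_0=(1-c_*)\eta$, and
$|\ell|\ge c_*$ on $\varphi(U_\nu^3)$ for fine $\nu$. Apply Lemma \ref{back} to
$y_\nu=1/\ell$, and let $f$ be given by Proposition \ref{solve}. Put
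$G=k^m-(\ell\circ\varphi)f$.

On $W_\nu^\theta\cap U_\nu^1$ we have $G=(\ell\circ\varphi)(H_\nu-f)$, with the
additional term $k^m$ if $\nu$ is coarse. By (\ref{coarse}), (\ref{sum}) and
(\ref{norms}), $G$ is small. Finally
$|\widetilde G(w_0)|=|\kappa(w_0)|^m\ge c_*^m$.\fin

\demo{Proof of (III)}
Let $G$ be small, and let $\widetilde G_l\to g$, where $g$ has order $L$ at $0$.
Put $\Psi=\Psi_l=Z(N)^{-1}\widetilde G_l$. These functions converge locally
uniformly to $\Psi_\infty=Z(N)^{-1}g$, which also has order $L$. Choose $j$ so
that $\partial_j\Psi_\infty$ has order $L-1$.

If $w\in\Gamma^\theta(E_l)$, the segment $[0,w]$ lies in
$\Gamma^{\theta'}(E_l)$. Integrate $Z(N)\Psi=\widetilde G$ along it, starting
from the sphere of radius $\frac12$, and use (\ref{growth}). This gives, on
$\Gamma^\theta(E_l)$,
\begin{equation}\label{psi}
\max_{0\le h<L}|N^h\Psi(w)|\lesssim(1-|w|)^{-|\tau|},\qquad
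|\partial_j\Psi(w)|\lesssim(1-|w|)^{-|\tau|-1},
\end{equation}
the second bound by Cauchy's estimates.

For fine $\nu$ let $Y_\nu=Y_{\xi_\nu,u_\nu}$, and for $|\gamma|=L$ let
$y_\nu^\gamma=\partial^\gamma\partial_jY_\nu$. By (\ref{psi}),
$|Y_\nu|\lesssim u_\nu^{-|\tau|}$ on its domain. Hence
$|y_\nu^\gamma|\lesssim u_\nu^{-M}$ on $\varphi(U_\nu^3)$, with $M=|\tau|+L+1$.
By Lemma \ref{ode}(b) and (\ref{boxes}), for adjacent fine nodes
\[
|y_\nu^\gamma-y_{\nu'}^\gamma|\lesssim\sup\nolimits_{W_\nu^\theta}|G|
\quad\hbox{on }\varphi(U_\nu^2).
\]
Since $G$ is small, (\ref{norms}) shows that Lemma \ref{back} applies. It gives
chains $H^\gamma$, and Proposition \ref{solve} gives functions $f_\gamma$.
Define
\[
G'=i\,k^m(\partial_j\Psi)\circ\varphi
+\sum_{|\gamma|=L}\frac{L!}{\gamma!}\,\varphi^\gamma f_\gamma .
\]

We claim that $G'$ is small. If $\nu$ is fine, (\ref{euler}) shows that on
$W_\nu^\theta\cap U_\nu^1$
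\[
G'=i\,k^m\big(\partial_j(\Psi-Y_\nu)\big)\circ\varphi
+\sum_{|\gamma|=L}\frac{L!}{\gamma!}\,\varphi^\gamma(f_\gamma-H_\nu^\gamma).
\]
By Lemma \ref{ode}(a), (\ref{boxes}) and Cauchy's estimates on Euclidean balls
of radius comparable to $u_\nu$, the first term is
$O(u_\nu^{L-1}\sup_{W_\nu^{\theta'}}|G|)$.

If $\nu$ is coarse, the same formula holds with $Y_\nu=0$. The first term is
then $O((r/t_\nu)^{m-M})$, by (\ref{cones}), (\ref{coarse}) and (\ref{psi}). In
both cases the sum is controlled by Proposition \ref{solve}. The claim follows
from (\ref{sum}) and (\ref{norms}).

Finally, $\widetilde G'$ and $i\kappa^m\partial_j\Psi$ have the same Taylor
coefficients of degree less than $L$ at $0$. Hence a limit of $\widetilde G'_l$
has the same coefficients of degree less than $L$ as
$i(1-\ip we)^m\partial_j\Psi_\infty$. Its order is therefore exactly $L-1$.\fin

By (II) and (III), some element of $\mathcal V$ does not vanish at $0$. This
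contradicts (I), so $E$ is UPC, and Theorem \ref{main} is proved.

\end{document}
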